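# The exact restricted isometry threshold for $\ell^q$-minimization at a given sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sparsity $s\ge2$, every length $n>2s$ and every $0<q\le 1$, we determine the smallest restricted isometry constant $\delta_{2s}$ of a matrix for which $\ell^q$-minimization fails to recover some $s$-sparse vector in $\mathbb R^n$. Recovery is stable below this value. As a consequence, for fixed $s$ and $\delta\to1$, the largest exponent guaranteed by $\delta_{2s}\le\delta$ is asymptotic to $2\ln(1+1/s)/\ln\frac1{1-\delta}$, which is much larger than any multiple of $1-\delta$.

## 1. Introduction and Main Results

For ${\bf x}\in\mathbb R^n$ and $0<q<\infty$, put $\|{\bf x}\|_q=(\sum_i|x_i|^q)^{1/q}$. A vector is *$s$-sparse* if it has at most $s$ nonzero entries. We write ${\bf x}_S$ for the vector obtained by setting the entries outside $S$ to zero, and ${\bf 1}_S$ for the indicator vector of $S$. The *restricted isometry constant* $\delta_{2s}({\bf A})$ of a real $m\times n$ matrix ${\bf A}$ is the least $\delta$ such that
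$$(1-\delta)\|{\bf x}\|_2^2\le\|{\bf Ax}\|_2^2\le(1+\delta)\|{\bf x}\|_2^2\quad\text{for all $2s$-sparse }{\bf x}.$$

Throughout, $2s\le m<n$ and $0<q\le1$. We say that ${\bf x}$ is *recovered* if it is the unique solution of
$$\min\|{\bf y}\|_q\quad\text{subject to}\quad{\bf Ay}={\bf Ax}.\tag{1.1}$$
Sun [8] proved that if $\delta_{2s}({\bf A})<1$, then all $s$-sparse vectors are recovered for some $q>0$. Let $q_s({\bf A})$ be the supremum of such exponents, and set
$$q_{\max}(\delta;m,n,s)=\inf_{\delta_{2s}({\bf A})\le\delta}q_s({\bf A}).$$
The quantitative form of Sun's theorem is
$$\liminf_{\delta\to1-}\frac{q_{\max}(\delta;m,n,s)}{1-\delta}\ge\frac e4.\tag{1.2}$$

The constant $e/4$ was raised to $1.0873$ in [10] and to $2$ in [9]. Further sufficient conditions, some depending on $s$, appear in [12, 14]. Cai and Zhang [2] proved that $\delta_{2s}<1/\sqrt2$ suffices for $q=1$. Zhang and Li [13] extended this to the condition
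$$\delta_{2s}({\bf A})<\frac{\eta_q}{2-q-\eta_q},\qquad\text{where }\eta_q>0\text{ solves }\ \eta_q^{2/q}+1=\frac{2(1-\eta_q)}q.\tag{1.3}$$
The examples of Davies and Gribonval [3] show that (1.3) is the best condition valid for all $s$ simultaneously. In those examples, however, $s$ is chosen according to $q$ and the desired accuracy. They do not determine the threshold for a prescribed $s$, and hence do not determine $q_{\max}$.

Our first result gives this threshold. For $\ell>1$ define
$$\lambda_q(\ell)=\begin{cases}1+\dfrac{2(\ell-1)}{1+\ell^{2/q}}&\text{if }(\ell-2)\ell^{2/q-1}\le1,\\[2mm]\big(1+\ell^{2-2/q}\big)^{1/2}&\text{otherwise,}\end{cases}$$
and let
$$\delta^*(q;n,s)=\min\Big\{\frac1{\lambda_q(L/s)}:\ L\in\mathbb Z,\ s<L\le n-s\Big\}.\tag{1.4}$$

**Theorem 1.1.** *Assume that*
$$s\ge2\ \text{ and }\ 0<q\le1,\qquad\text{or}\qquad s=1\ \text{ and }\ 0<q\le 2/3.\tag{1.5}$$

*(i) If $\delta_{2s}({\bf A})<\delta^*(q;n,s)$, then (1.1) recovers every $s$-sparse vector.*

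*(ii) There is an absolute constant $C$ such that, whenever*
$$m=n-1\qquad\text{or}\qquad m\ge Cs\ln(en/s),\tag{1.6}$$
*some $m\times n$ matrix ${\bf A}$ with $\delta_{2s}({\bf A})=\delta^*(q;n,s)$ admits an $s$-sparse vector that is not recovered.*

For $q<1$, the function $\lambda_q$ has its unique maximum at $\ell=1/\eta_q$, with value $(2-q-\eta_q)/\eta_q$. Thus Theorem 1.1 strictly improves (1.3), unless $s/\eta_q$ is an integer not exceeding $n-s$. For $q=1$, it improves the bound $1/\sqrt2$ when $n<(2+\sqrt2)s$. For larger $n$, it shows that failure occurs at exactly $\delta_{2s}=1/\sqrt2$ for every $s\ge2$, a value which the examples of [2, 3] approach only as $s\to\infty$.

The case $s=1$ is exceptional: part (i) is then false for $n\ge4$ and $q$ slightly below $1$ (Remark 2.6). We do not determine the threshold for $s=1$ and $2/3<q<1$.

Our second result replaces (1.2) by an exact formula and the correct rate.

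**Theorem 1.2.** *(i) For $s\ge2$ and $0<\delta<1$,*
$$q_{\max}(\delta;m,n,s)\ge\sup\{q\in(0,1]:\ \delta<\delta^*(q;n,s)\},$$
*with equality under (1.6).*

*(ii) For each $s\ge1$ there is $\delta_0(s)<1$ such that, for $\delta_0(s)\le\delta<1$,*
$$q_{\max}(\delta;m,n,s)\ge\frac{2\ln(1+1/s)}{\ln\big(\frac{2\delta}{s(1-\delta)}-1\big)},$$
*with equality under (1.6).*

*(iii) For all fixed $s\ge1$ and $2s\le m<n$,*
$$\lim_{\delta\to1-}q_{\max}(\delta;m,n,s)\,\ln\frac1{1-\delta}=2\ln\Big(1+\frac1s\Big).$$

For example, when $s=2$ and $\delta=0.99$, condition (1.3) allows $q$ up to about $0.036$, whereas the exact bound is $2\ln(3/2)/\ln98\approx0.177$. Part (iii) shows that the left side of (1.2) is infinite. In particular, the upper bound $3.5911$ deduced from [3] in [8] applies only if $s$ is allowed to grow as $\delta\to1$. A logarithmic lower bound in terms of the larger constant $\delta_{2s+2}$ already follows from Foucart and Lai [4].

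Recovery will be deduced from the following null space property.

**Theorem 1.3.** *Assume (1.5) and $\delta_{2s}({\bf A})\le\delta<\delta^*(q;n,s)$. There is $\gamma\in(0,1)$, depending only on $q,\delta,s$ and $\min(n,4s)$, such that*
$$\|{\bf h}_S\|_2\le\gamma\,s^{1/2-1/q}\|{\bf h}_{S^c}\|_q\qquad\text{whenever }{\bf Ah}={\bf 0}\text{ and }\#S\le s.$$

The same hypothesis suffices for noisy measurements of compressible signals.

**Theorem 1.4.** *Under the assumptions of Theorem 1.3, let $\|{\bf y}-{\bf Ax}\|_2\le\epsilon$, and let ${\bf x}^*$ minimize $\|{\bf z}\|_q$ subject to $\|{\bf Az}-{\bf y}\|_2\le\epsilon$. If ${\bf x}_s$ is a best $s$-sparse approximation of ${\bf x}$, then*
$$\|{\bf x}^*-{\bf x}\|_2+s^{1/2-1/q}\|{\bf x}^*-{\bf x}\|_q\le C_0\big(s^{1/2-1/q}\|{\bf x}-{\bf x}_s\|_q+\epsilon\big),$$
*where $C_0$ depends only on $q,\delta,s$ and $\min(n,4s)$.*

Two ideas in the proofs come from earlier work. One is to move large entries of a null vector into its head and write the rest as an average of sparse vectors; this is due to Cai and Zhang [2], see also [11, 13]. The other is the use of scaled projections with a two-level null vector, due to Davies and Gribonval [3]. Their matrices are extremal for the first branch of $\lambda_q$, while the second branch needs a different construction. The main work here is to show that only integers $L$ matter in (1.4).

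## 2. Proofs

We prove Theorems 1.3, 1.4, 1.1 and 1.2, in this order. Put $p=2/q$ and $\lambda^*=1/\delta^*(q;n,s)$. For $\lambda>1$ write
$$\Lambda=\lambda+1,\qquad R=\Lambda s,\qquad\varphi(L)=L^2-(R-L)_+^2\ \ge\ R(2L-R).$$
If $\ell=L/s>1$, then
$$\frac{\varphi(L)}{(\lambda^2-1)s^2}=\begin{cases}\dfrac{2(\ell-1)}{\lambda-1}-1&\text{if }\Lambda\ge\ell,\\[2mm]\dfrac{\ell^2}{\lambda^2-1}&\text{if }\Lambda\le\ell.\end{cases}\tag{2.1}$$
This is continuous and strictly decreasing in $\lambda$, and it equals $\ell^p$ exactly at $\lambda=\lambda_q(\ell)$. Hence $\lambda_q(\ell)$ is continuous and strictly increasing in $q$. Since $\varphi(L)\le L^2$, we also have
$$\lambda_q(\ell)^2-1\le\ell^{2-p}\le1.\tag{2.2}$$

### 2.1. Proof of Theorem 1.3

By (2.2), $\lambda^*\le\sqrt2<17/12$. Increasing $\delta$ if necessary, we may assume that $\lambda:=1/\delta\in(\lambda^*,17/12]$. By (2.1), and since $\varphi(L)<0$ for $L\le s$, there is $\gamma\in(0,1)$ with
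$$\varphi(L)\le\Gamma L^p\quad(L=1,\dots,n-s),\qquad\Gamma:=\gamma^2(\lambda^2-1)s^{2-p}.\tag{2.3}$$
As $\varphi(L)L^{-p}$ is nonincreasing for $L\ge R$, only $L\le3s$ matters in the choice of $\gamma$.

Let ${\bf Ah}={\bf 0}$ and ${\bf h}\ne{\bf 0}$. After permuting columns and changing signs, $h_1\ge\dots\ge h_n\ge0$. Moreover $h_{2s+1}>0$, because $\delta<1$. It suffices to take $S=\{1,\dots,s\}$ and prove
$$(\lambda^2-1)s\|{\bf h}_S\|_2^2\le\Gamma\|{\bf h}_{S^c}\|_q^2.\tag{2.4}$$
The matrix ${\bf Q}=\Lambda{\bf I}-\lambda{\bf A}^T{\bf A}$ satisfies
$${\bf Qh}=\Lambda{\bf h},\qquad0\le{\bf v}^T{\bf Qv}\le2\|{\bf v}\|_2^2\quad\text{for all $2s$-sparse }{\bf v}.\tag{2.5}$$

Given $1\le d\le s$, call the first $2s-d$ entries of ${\bf h}$ its *head*, and the others its *tail*. Rescale ${\bf h}$ so that the tail, relabelled ${\bf w}=(w_1,w_2,\dots)$, has sum $d$. Let $r$ be the Euclidean norm of the head, and put
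$$\alpha=w_1,\qquad P=(\lambda^2-1)r^2/d.$$
The proof of (2.4) uses five lemmas. The first eliminates the head.

**Lemma 2.1.** *There are a symmetric matrix ${\bf Z}$ and a vector ${\bf g}$, indexed by the tail, and a number $\beta>0$ such that, with $c=\langle{\bf g},{\bf w}\rangle/d$,*
$$0\le{\bf v}^T{\bf Zv}\le2\big(\|{\bf v}\|_2^2-\langle{\bf g},{\bf v}\rangle^2/d\big)\quad\text{for all $d$-sparse }{\bf v},\tag{2.6}$$
$${\bf Zw}=\Lambda{\bf w}-\beta{\bf g},\qquad P=2\beta c-\beta^2.\tag{2.7}$$
*If $d=1$, then also $Z_{ij}\le2(1-g_ig_j)$ for all $i,j$.*

*Proof.* Let ${\bf u}$ be the head divided by $r$ and extended by zero. Let $\eta={\bf u}^T{\bf Qu}$, let ${\bf f}$ be the tail of ${\bf Qu}$, and let ${\bf Q}'$ be the tail block of ${\bf Q}$. By (2.5),
$$\langle{\bf f},{\bf w}\rangle=(\Lambda-\eta)r>0,\qquad{\bf Q}'{\bf w}=\Lambda{\bf w}-r{\bf f}.$$
Both ${\bf Q}$ and $2{\bf I}-{\bf Q}$ are positive semidefinite on the span of ${\bf u}$ and any $d$-sparse tail vector ${\bf v}$. Since ${\bf f}\neq{\bf 0}$, this forces $0<\eta<2$ and
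$$\frac{\langle{\bf f},{\bf v}\rangle^2}{\eta}\le{\bf v}^T{\bf Q}'{\bf v}\le2\|{\bf v}\|_2^2-\frac{\langle{\bf f},{\bf v}\rangle^2}{2-\eta}.$$
Now (2.6) and (2.7) follow by substituting
$${\bf g}=\sqrt{\frac d{\eta(2-\eta)}}\,{\bf f},\qquad{\bf Z}={\bf Q}'-\frac{{\bf ff}^T}\eta,\qquad\beta=\Lambda r\sqrt{\frac{2-\eta}{d\eta}}.$$
For $d=1$, (2.5) gives $Q'_{ij}\le(Q'_{ii}+Q'_{jj})/2\le2-\eta(g_i^2+g_j^2)/2\le2-\eta g_ig_j$. Subtracting $(2-\eta)g_ig_j$ proves the last claim. ∎

A vector with entries in $[0,1]$ and integer sum $k$ equals $\mathbb E{\bf 1}_K$ for some random $k$-element set $K$. This is a special case of [2, Lemma 1.1]. Since (2.6) gives $|\langle{\bf g},{\bf 1}_J\rangle|\le d$ when $\#J=d$, we obtain
$$|\langle{\bf g},{\bf v}\rangle|\le\|{\bf v}\|_1\qquad\text{if }{\bf v}\ge0\text{ and }d\max_iv_i\le\|{\bf v}\|_1.\tag{2.8}$$
For a random $d$-sparse vector ${\bf v}$, put $[{\bf v}]=(\mathbb E\,{\bf v}^T{\bf Zv})^{1/2}$. By (2.6), the Cauchy–Schwarz and triangle inequalities hold for two such vectors, provided that their joint support always has at most $d$ elements. The coordinate vectors are denoted by ${\bf e}_i$.

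Suppose that $d\ge2$ and $L:=d/\alpha\ge d+1$. Set
$$\kappa=\frac{1-\alpha}{d-1},\qquad\rho=1+\kappa=\alpha+d\kappa,\qquad\chi=\frac\rho{2d\kappa}.$$
Write ${\bf w}=\alpha{\bf e}_1+\rho\,\mathbb E{\bf 1}_K$, where $\#K=d-1$ and $1\notin K$. With $J=K\cup\{1\}$, define
$$c_1=\frac{\mathbb E\langle{\bf g},{\bf 1}_J\rangle}d,\qquad c_2=\frac{\mathbb E\langle{\bf g},{\bf 1}_K\rangle}{d-1},\qquad\zeta=[{\bf e}_1-\chi{\bf 1}_J].$$
Then $|c_1|,|c_2|\le1$ by (2.8). The definitions and (2.6) give
$$c=\alpha c_1+(1-\alpha)c_2,\qquad g_1=dc_1-(d-1)c_2,\qquad[{\bf 1}_J]^2\le2d(1-c_1^2).\tag{2.9}$$

**Lemma 2.2.** *In this situation,*
$$\Lambda\alpha+d\kappa\zeta^2\le\beta g_1+\frac{\rho^2}{2\kappa}(1-c_1^2).\tag{2.10}$$
*Moreover, for $0\le\omega\le\min(L\kappa,1/\kappa)$,*
$$L^2(1-P)\ge2\omega(\Lambda d-L)-\omega^2+2\omega Ld\kappa\zeta^2+\Big(1-\frac\omega{L\kappa}\Big)(1-\omega\kappa)L^2(1-c^2).\tag{2.11}$$

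*Proof.* The first row of (2.7) reads
$$\Lambda\alpha-\beta g_1=\mathbb E\,{\bf e}_1^T{\bf Z}(\rho{\bf 1}_J-d\kappa{\bf e}_1)=\frac{\rho^2}{4d\kappa}[{\bf 1}_J]^2-d\kappa\zeta^2,$$
which gives (2.10).

Put $\mu=\omega/L$, $D_1=\alpha+\mu d$ and $D_2=(1-\alpha)(1-\mu/\kappa)$, so that $D_1+D_2=1+\mu$. By (2.7), (2.9) and (2.10),
$$P+2\mu\Lambda\alpha+2\mu d\kappa\zeta^2\le2\beta(D_1c_1+D_2c_2)-\beta^2+\frac{\mu\rho^2}\kappa(1-c_1^2).$$
The terms containing $\beta$ sum to at most $(D_1c_1+D_2c_2)^2$. Hence the right side is at most
$$(1+\mu)^2-\Big((1+\mu)D_1-\frac{\mu\rho^2}\kappa\Big)(1-c_1^2)-(1+\mu)D_2(1-c_2^2)-D_1D_2(c_1-c_2)^2.$$
Let $\vartheta=(1-\mu/\kappa)(1-\omega\kappa)$. Since $\rho^2=(1+\kappa)(\alpha+d\kappa)$ and $\mu d=\omega\alpha$, the first of the three subtracted terms has coefficient $\vartheta\alpha$. The other two have coefficients at least $\vartheta(1-\alpha)$ and $\vartheta\alpha(1-\alpha)$. The three terms therefore sum to at least $\vartheta(1-c^2)$. Substituting $\Lambda\alpha=\Lambda d/L$ gives (2.11). ∎

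**Lemma 2.3.** *Write $a_i=h_{s+i}$. There is $b>0$ such that $L_b:=\sum_i\min(a_i/b,1)$ satisfies*
$$(\lambda-1)\|{\bf h}_S\|_2^2\le b^2(2L_b-R).$$
*In addition, either $L_b\le R-1$, or else $L_b\le R$ and $b\ge a_1$.*

*Proof.* Put $\sigma_j=\sum_{i>j}a_i$. Let $j\in\{0,\dots,s-1\}$ be the least index with $\sigma_{j+1}\ge\Lambda(s-j-1)a_{j+1}$. Take $d=s-j$, and normalize as above, so that $\sigma_j=d$ and $\alpha=a_{j+1}$. Then $L=d/\alpha\ge\Lambda(d-1)+1$. We claim that
$$P\le1-(\Lambda\alpha-1)_+^2.\tag{2.12}$$

If $\Lambda\alpha\le1$, this follows from $P\le c^2$ and (2.8).

If $\Lambda\alpha>1$ and $d\ge2$, put $\omega=\Lambda d-L\in(0,\lambda]$. We have
$$L\ge d+1,\qquad L\kappa=\frac{L-d}{d-1}\ge\lambda,\qquad\omega\kappa\le\lambda(1-\alpha)\le\frac{\lambda^2}\Lambda\le1.$$
Thus (2.11) applies and gives (2.12).

If $\Lambda\alpha>1$ and $d=1$, put $y=2c-\beta$. Lemma 2.1 gives $P=2yc-y^2$ and $\Lambda\alpha\le2-g_1y$. For $0\le\mu\le\alpha$ we have $|c-\mu g_1|\le1-\mu$, and therefore
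$$P+2\mu\Lambda\alpha\le2y(c-\mu g_1)-y^2+4\mu\le(1+\mu)^2.$$
Taking $\mu=\alpha$ and using $r\ge\alpha$ gives $\Lambda\alpha\le1+\alpha$. We may then take $\mu=\Lambda\alpha-1$, which proves (2.12).

Let $b=\max(\alpha,1/\Lambda)$. If $j\ge1$, the minimality of $j$ gives $b\le a_j$. Consequently $L_b=j+d/b\le R-\lambda j$, and (2.12) yields
$$(\lambda-1)\big(\|{\bf h}_S\|_2^2+jb^2\big)\le(\lambda-1)r^2\le2bd-\Lambda db^2.$$
This rearranges to the stated inequality. The two alternatives correspond to $j\ge1$ and $j=0$. ∎

**Lemma 2.4.** *If $N\ge1$ and $R'\ge N+1$, then $(2N+2\theta-R')/(N+\theta^q)^p$ attains its maximum over $\theta\in[0,1]$ at an endpoint.*

*Proof.* The derivative has the sign of $N\theta^{1-q}-\theta-2N+R'$. This expression is concave in $\theta$ and nonnegative at $\theta=1$. Hence the derivative can change sign only from negative to positive. ∎

Lemmas 2.3 and 2.4 will settle (2.4) unless $L_b$ lies between the two integers adjacent to $R$. The next lemma treats that interval.

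**Lemma 2.5.** *Let $d=s\ge2$ and $4/3\le\lambda\le17/12$. Suppose that $N<R<M:=N+1$ for an integer $N$, and that $L=s/\alpha>N$. Put $t=R-N$ and $Y=\exp\big(\sum_i\frac{w_i}s\ln\frac s{w_i}\big)$. Then*
$$1-P\ge\frac{t^2}{N^2}(M-Y).\tag{2.13}$$

*Proof.* The range of $\lambda$ leaves two possibilities:
$$s=2,\ \ N=4,\ \ \tfrac23\le t\le\tfrac56;\qquad\text{or}\qquad s\ge3,\ \ N\ge2s+1,\ \ M\le\tfrac83s.\tag{2.14}$$
In particular $\alpha<1/2$, so $P\le c^2\le1$. Suppose that (2.13) fails. Then $Y<M$.

Put $x_i=w_i/\alpha\in[0,1]$, $x=x_M$ and $\varepsilon=1-x$. We have $\sum x_i=L>N$, so $x>0$, and
$$Y=L\exp\Big(\frac1L\sum_ix_i\ln\frac1{x_i}\Big)\ge L+\sum_ix_i\ln\frac1{x_i}.$$
Thus $L=N+\theta$ with $0<\theta<1$. By (2.14), $\alpha>2/5$ if $s=2$, and $\alpha>3/8$ if $s\ge3$. We shall use three estimates:
$$M-Y\le\frac{N^2(1-\theta)^2}{L^2},\qquad\theta\Big(1+\ln\frac1x\Big)<1,\qquad M-Y\le\frac{M\varepsilon^2}{(1+x)^2}.\tag{2.15}$$

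For the first, concavity gives $\sum x_i\ln(1/x_i)\ge\theta\ln(1/\theta)\ge2\theta(1-\theta)/(1+\theta)$. Hence $M-Y\le(1-\theta)^2/(1+\theta)$, and $(1+\theta/N)^2\le1+\theta$. The second follows from $\sum_{i>N}x_i\ge\theta$ and $Y<M$. The third is an inequality of Kantorovich type. Indeed, $\sum x_i^2+Mx\le(1+x)L$, so Jensen's inequality gives $Y\ge L^2/\sum x_i^2\ge4Mx/(1+x)^2$. In particular, $\varepsilon>0$.

Let $B=t(1-\theta)$. By (2.15) and the failure of (2.13), $L^2(1-P)<B^2$. Since $1-P=(\beta-1)^2+2\beta(1-c)$, it follows that
$$|\beta-1|<B/L\le t/L\le5/24.\tag{2.16}$$

Next, $L\kappa(1-\kappa)\ge1$. For $s=2$ this quantity equals $2-4/L$. For $s\ge3$ we have $\kappa\le1/s$ and $L\kappa\ge s/(s-1)$. Thus $1/(L\kappa)+\kappa\le1$. We may therefore take $\omega=B$ in (2.11), and the coefficient of $L^2(1-c^2)$ there is at least $1-B$. With $\Omega=L^2(1-c^2)/2$, this gives
$$Ls\kappa\zeta^2+\frac{1-B}B\,\Omega<\theta(1-t).\tag{2.17}$$

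As $B\le t$, we get $\Omega<\theta t$. Also $\sqrt{\theta(1-t)}+\sqrt B\le1$ by Cauchy–Schwarz, so
$$\Omega<\max_{0\le z\le1}\frac{z^2(1-z)}{1+z}=\Big(\frac{\sqrt5-1}2\Big)^5<\frac1{11}.$$
Since $c>0$ by (2.7), we conclude that $c>0.99$. Put $\tau_i=1-g_i$ and $U=L(1-c)=\sum_i\tau_ix_i$. Then
$$0\le U<1.01\,\theta t/L,\qquad U<0.023.\tag{2.18}$$

*Case I: $x\le1/6$.* Here $\theta<0.36$ by (2.15). Choose $j>N$ with $\tau_j$ minimal. Remove total mass $\theta$ from the entries $x_i$ with $i>N$. The remaining vector satisfies the hypothesis of (2.8), so $U\ge\theta\tau_j$. With $\xi=t/L\le5/24$, (2.18) gives
$$g_j>1-1.01\xi>0.789.$$
We compare the two sides of row $j$ of (2.7).

Put $u_1=s(1-c_1)$ and $u_2=(s-1)(1-c_2)$. Then $u_1,u_2\ge0$, $u_1+u_2\le U$ and $g_1=1-u_1+u_2$. Also $\rho^2/(s\kappa)=\rho+\alpha+\alpha^2/(\rho-\alpha)\le5/2$. Therefore (2.10), (2.16) and (2.18) give
$$\Lambda\alpha\le\beta+(\tfrac52-\beta)u_1+\beta u_2\le\beta+0.04.$$
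Since $\Lambda\alpha=1+(t-\theta)/L\ge0.91+\xi$ and $w_j\le\alpha/6$,
$$\beta g_j-\Lambda w_j\ge(0.91+\xi)(\tfrac56-1.01\xi)-0.04>0.65.\tag{2.19}$$
By concavity, the last inequality needs checking only at $\xi=0$ and $\xi=5/24$.

On the other hand, $\chi\le1$, so $[{\bf e}_1]\le\zeta+\chi[{\bf 1}_J]$ and $[{\bf 1}_K]\le\zeta+(1-\chi)[{\bf 1}_J]$. By (2.9), $[{\bf 1}_J]^2\le2L(1-c^2)=4\Omega/L$. Since $\alpha\chi+\rho(1-\chi)=\rho/2$, we obtain
$$|({\bf Zw})_j|\le[{\bf e}_j]\big(\alpha[{\bf e}_1]+\rho[{\bf 1}_K]\big)\le[{\bf e}_j]\Big((\alpha+\rho)\zeta+\rho\sqrt{\Omega/L}\Big).$$
By (2.17), $Ls\kappa\zeta^2/(1-t)+\Omega/t<\theta$. Hence, by Cauchy–Schwarz,
$$|({\bf Zw})_j|^2\le\theta Z_{jj}\Big((1-t)\frac{(\alpha+\rho)^2}{Ls\kappa}+t\frac{\rho^2}L\Big).$$

- If $s=2$, then $\alpha+\rho=2$, $Ls\kappa\ge4$, $\rho\le1.6$ and $t\ge2/3$. The last factor is at most $0.76$, and $Z_{jj}\le2-g_j^2<1.38$.
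- If $s\ge3$, then $\alpha+\rho\le7/4$, $Ls\kappa\ge s(s+1)/(s-1)\ge6$ and $\rho^2/L\le9/28$. The last factor is at most $0.52$, and $Z_{jj}\le2$.

In both cases $|({\bf Zw})_j|\le\sqrt{1.05\cdot0.36}<0.62$, contradicting (2.7) and (2.19).

*Case II: $x>1/6$.* We now compare rows $1$ and $M$. Put
$$\nu=\frac{s(1-\alpha-\alpha x)}{s-1},\qquad\rho'=\nu+\alpha(1+x)=\frac{s-\alpha-\alpha x}{s-1}\ge1.$$
The bounds on $\alpha$ give
$$0<\alpha\varepsilon\le\nu\le0.4+0.8\varepsilon.\tag{2.20}$$
Write ${\bf w}=\alpha({\bf e}_1+x{\bf e}_M)+\rho'\,\mathbb E{\bf k}$, where ${\bf k}$ is the indicator of a random $(s-1)$-set avoiding $1$ and $M$. Set
$${\bf y}={\bf k}+{\bf e}_1,\quad{\bf y}'={\bf k}+{\bf e}_M,\quad\bar\tau=\mathbb E\langle\boldsymbol\tau,{\bf k}\rangle,\quad u=\bar\tau+\tau_1,\quad v=\bar\tau+\tau_M.$$
The numbers $u,v,\bar\tau$ are nonnegative by (2.8); for $\bar\tau$, use $s\alpha\le s-1\le s-\alpha-\alpha x$. By (2.6), $[{\bf y}]^2\le4u$ and $[{\bf y}']^2\le4v$. Furthermore,
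$$U=u+xv+(\nu/\alpha)\bar\tau\ge u+xv+\varepsilon\bar\tau.$$

Take the inner product of the vector identity in (2.7) with ${\bf e}_1-x{\bf e}_M$. With $\Delta=\Lambda\alpha(1+x)-\beta$, the result is
$$\begin{aligned}\varepsilon\Delta={}&\beta(-u+xv+\varepsilon\bar\tau)+\alpha[{\bf y}]^2-\alpha x^2[{\bf y}']^2\\&+(\nu-\alpha\varepsilon)\,\mathbb E\,{\bf y}^T{\bf Zk}-x(\nu+\alpha\varepsilon)\,\mathbb E\,{\bf y}'^T{\bf Zk}-\varepsilon\nu[{\bf k}]^2.\end{aligned}$$
The first line on the right is at most $(2-\beta)u+\beta(xv+\varepsilon\bar\tau)\le1.21U$. In the second line, apply Cauchy–Schwarz and maximize over $[{\bf k}]$. By (2.20), that line is at most
$$\frac{(\nu-\alpha\varepsilon)^2+x(\nu+\alpha\varepsilon)^2}{\varepsilon\nu}\,U\le\Big(\frac{(1+x)\nu}\varepsilon+\alpha(3x-1)\Big)U\le\Big(\frac{(1+x)\nu}\varepsilon+x\Big)U.$$
Using (2.20) once more, we get
$$\varepsilon^2\Delta\le(0.8+3.41\varepsilon-1.8\varepsilon^2)\,U.\tag{2.21}$$

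By (2.16), $\Delta\ge(xR-\theta(1-t))/L$. By (2.15), $\theta/x\le6/(1+\ln6)<2.15$. In either case of (2.14), it follows that
$$\Delta\ge(7x-\theta)/8\ge0.6x.\tag{2.22}$$

If $1/3\le\varepsilon\le5/6$, then (2.18), (2.21) and (2.22) give
$$0.6\,\varepsilon(1-\varepsilon)\le0.023\,(0.8/\varepsilon+3.41-1.8\varepsilon).$$
The left side is concave and the right side is convex. At $\varepsilon=1/3$ they are $0.133\ldots$ and $0.119\ldots$, and at $\varepsilon=5/6$ they are $0.083\ldots$ and $0.066\ldots$. So the inequality fails throughout this interval.

If $\varepsilon<1/3$, then $\Delta\ge11/24$, and (2.21) gives $U\ge0.26\varepsilon^2$. Hence
$$1-P\ge1-c^2=(1+c)U/L\ge0.5\,\varepsilon^2/M.$$
But $tM/N\le8/7$ by (2.14). The failure of (2.13) and the last estimate in (2.15) therefore give
$$1-P<(8/7)^2(3/5)^2\varepsilon^2/M<0.48\,\varepsilon^2/M.$$
This contradiction proves the lemma. ∎

We need one more observation. Under (1.5), if $\lambda^*\le\lambda\le17/12$ and $N=\lfloor R\rfloor<n-s$, then
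$$s=1\ \text{ or }\ \lambda<\frac43\quad\Longrightarrow\quad\Big(\frac N{N+1}\Big)^p\le\frac{N-1}{N+1}.\tag{2.23}$$
For $s=1$ this holds because $N=2$ and $p\ge3$. For $s\ge2$ we have $4\le2s\le N<n-s$, so $4/3>\lambda_q(2)=1+2/(1+2^p)$. Thus $p>\log_25$, which implies $(4/5)^p<3/5$. By convexity, $(1-z)^p\le1-2z$ on $[0,1/5]$, and we take $z=1/(N+1)$.

*Proof of Theorem 1.3.* Take $b$ from Lemma 2.3. Since $s<R/2<L_b\le n-s$, we can write $L_b=N+\theta$ with $0<\theta\le1$ and an integer $N\ge1$, where $M:=N+1\le n-s$. By concavity,
$$\|{\bf h}_{S^c}\|_q^q\ge\sum_i\min(a_i,b)^q\ge b^q(N+\theta^q).$$
By Lemma 2.3, (2.4) will follow if
$$R(2N+2\theta-R)\le\Gamma(N+\theta^q)^p.\tag{2.24}$$
This inequality holds at $\theta=0$ and $\theta=1$ by (2.3). If $R\ge M$, Lemma 2.4 proves it for all $\theta$.

Suppose that $R<M$. Then $L_b>R-1$, so Lemma 2.3 gives $N<L_b\le R$ and $b\ge a_1$.

If $s=1$ or $\lambda<4/3$, consider the affine function of $\theta$ with endpoint values $\Gamma N^p$ and $\Gamma M^p$. It dominates the left side of (2.24). It is a positive multiple of $2N+2\theta-R'$, where $(2N-R')/(2M-R')=(N/M)^p$. By (2.23), $R'\ge M$, so Lemma 2.4 again gives (2.24).

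In the remaining case, normalize with $d=s$. Then $s/\alpha\ge L_b>N$, so Lemma 2.5 applies, and $Y>N$. By (2.3),
$$\Gamma N^{p-2}\ge1-t^2/N^2,\qquad\Gamma M^{p-2}\ge1.$$
If $Y\ge M$, then $P\le1\le\Gamma Y^{p-2}$. If $N<Y<M$, put $\sigma=\ln(1-t^2/N^2)/\ln(N/M)\in(0,1)$. Geometric interpolation, concavity and (2.13) give
$$\Gamma Y^{p-2}\ge(Y/M)^\sigma\ge1-\frac{t^2}{N^2}(M-Y)\ge P.$$
Finally, Jensen's inequality gives $\sum(w_i/s)^q\ge Y^{1-q}$. Therefore $s^2P\le\Gamma s^2Y^{p-2}\le\Gamma\|{\bf w}\|_q^2$, which is (2.4). ∎

### 2.2. Proof of Theorem 1.4

Fix $\delta'\in(\delta,\delta^*)$, and let $\gamma$ be the constant of Theorem 1.3 for $\delta'$. Choose $\eta>0$ with
$$\sqrt{1+\delta}+\eta\le\sqrt{1+\delta'},\qquad\sqrt{1-\delta}-\eta\ge\sqrt{1-\delta'}.$$
Let ${\bf h}\in\mathbb R^n$ and $\#S\le s$. If $\|{\bf Ah}\|_2<\eta\|{\bf h}_S\|_2$, the matrix ${\bf A}-({\bf Ah}){\bf h}_S^T/\|{\bf h}_S\|_2^2$ annihilates ${\bf h}$ and has restricted isometry constant at most $\delta'$. Theorem 1.3 therefore shows that, in all cases,
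$$\|{\bf h}_S\|_2\le\gamma s^{1/2-1/q}\|{\bf h}_{S^c}\|_q+\|{\bf Ah}\|_2/\eta.\tag{2.25}$$

The remaining argument is standard; see [5, Chapter 4] and [8]. Take ${\bf h}={\bf x}^*-{\bf x}$, so that $\|{\bf Ah}\|_2\le2\epsilon$, and let $S$ be the support of ${\bf x}_s$. The minimality of ${\bf x}^*$, and (2.25) with Hölder's inequality, give respectively
$$\|{\bf h}_{S^c}\|_q^q\le\|{\bf h}_S\|_q^q+2\|{\bf x}-{\bf x}_s\|_q^q,\qquad\|{\bf h}_S\|_q^q\le\gamma^q\|{\bf h}_{S^c}\|_q^q+(2s^{1/q-1/2}\epsilon/\eta)^q.$$
Since $\gamma<1$, these yield the required bound on $\|{\bf h}\|_q$.

Now let $S'$ index the $s$ entries of ${\bf h}$ of largest modulus. Then $\|{\bf h}-{\bf h}_{S'}\|_2\le s^{1/2-1/q}\|{\bf h}\|_q$. Together with (2.25) for $S'$, this gives $\|{\bf h}\|_2\le2s^{1/2-1/q}\|{\bf h}\|_q+2\epsilon/\eta$. ∎

### 2.3. Proof of Theorem 1.1

(i) Let ${\bf x}$ have support $S$ with $\#S\le s$, and let ${\bf h}$ be a nonzero null vector. Theorem 1.3 and Hölder's inequality give $\|{\bf h}_S\|_q<\|{\bf h}_{S^c}\|_q$. Hence, as in [6, 7],
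$$\|{\bf x}+{\bf h}\|_q^q\ge\|{\bf x}\|_q^q-\|{\bf h}_S\|_q^q+\|{\bf h}_{S^c}\|_q^q>\|{\bf x}\|_q^q.$$

(ii) Take $\lambda=\lambda^*$ and $\delta=1/\lambda$. Let $L$ be the least integer attaining the minimum in (1.4). By (2.1), it is also the least maximizer of $F(k)=\varphi(k)k^{-p}$ over integers $s<k\le n-s$. Since $F$ is nonincreasing on $[R,\infty)$, we have $L\le\lceil R\rceil\le3s$. Writing ${\bf 1}_k$ for the all-ones vector of length $k$, put
$$a=(s/L)^{1/q}<1,\qquad{\bf h}=({\bf 1}_s,a{\bf 1}_L)\in\mathbb R^{s+L}.$$
Then $a^2\varphi(L)=(\lambda^2-1)s^2$. We construct a symmetric matrix ${\bf Q}$ satisfying (2.5), for which $\Lambda$ is the largest eigenvalue and is simple.

*Case I: $L\le R$.* Here $a^2(2L-R)=(\lambda-1)s$, that is, $\Lambda(s+sa^2)=2\|{\bf h}\|_2^2$. So ${\bf Q}=\Lambda{\bf hh}^T/\|{\bf h}\|_2^2$ has the required properties. This is the construction of [3].

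*Case II: $L>R$.* Put $N=L-1=\lfloor R\rfloor$. If $s=1$ or $\lambda<4/3$, then (2.23) gives
$$\frac{F(N)}{F(L)}>\Big(1-\frac1{N^2}\Big)\Big(\frac LN\Big)^{p-2}=\frac{N-1}L\Big(\frac LN\Big)^p\ge1,$$
which is impossible. Thus $s\ge2$ and $\lambda\ge4/3$. By (2.14),
$$x:=\frac{L-R}{L-s}\le\frac15<1-\delta,\qquad y:=\frac{1+\delta}{1-\delta}\,x\le1+\delta.$$
Let ${\bf v}=s^{-1/2}(\sqrt{1+\delta}\,{\bf 1}_s,\sqrt{1-\delta}\,{\bf 1}_L)$, and set
$${\bf Q}={\bf vv}^T+\begin{pmatrix}y({\bf I}-{\bf 1}_s{\bf 1}_s^T/s)&0\\0&x({\bf I}-{\bf 1}_L{\bf 1}_L^T/s)\end{pmatrix}.$$
Since $La=s\sqrt{\lambda^2-1}$, we have $\langle{\bf v},{\bf h}\rangle=\lambda\sqrt{s(1+\delta)}$, and it follows that ${\bf Qh}=\Lambda{\bf h}$.

On vectors constant on each block, ${\bf Q}$ acts as a symmetric $2\times2$ matrix with positive off-diagonal entry. Its positive eigenvector ${\bf h}$ thus belongs to the strictly larger eigenvalue. The other eigenvalues of ${\bf Q}$ are $x,y\in[0,2]$. So $\Lambda$ is largest and simple.

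Consider a principal submatrix with $(1-z)s$ indices in the first block and $(1+z)s$ in the second, where $0\le z\le1$. Each of its eigenvalues is $x$, $y$, or an eigenvalue of
$$\begin{pmatrix}(1+\delta)(1-z)+yz&\sqrt{(1-\delta^2)(1-z^2)}\\\sqrt{(1-\delta^2)(1-z^2)}&(1-\delta)(1+z)-xz\end{pmatrix}.$$
This matrix has nonnegative diagonal, determinant $z^2x(2+2\delta-y)\ge0$, and trace $2-(2\delta-y+x)z\le2$. Its eigenvalues lie in $[0,2]$, so (2.5) holds.

In both cases, $\delta(\Lambda{\bf I}-{\bf Q})={\bf A}_0^T{\bf A}_0$ for an $(s+L-1)\times(s+L)$ matrix ${\bf A}_0$, with ${\bf A}_0{\bf h}={\bf 0}$ and $\delta_{2s}({\bf A}_0)\le\delta$. Let ${\bf A}=\operatorname{diag}({\bf A}_0,{\bf A}_1)$, where ${\bf A}_1$ has size $(m-s-L+1)\times(n-s-L)$ and $\delta_{2s}({\bf A}_1)\le1/\sqrt2\le\delta$. For $m=n-1$, take the identity. For $m\ge Cs\ln(en/s)$, such a matrix exists because a normalized Gaussian matrix with at most $n$ columns and at least $C's\ln(en/s)$ rows has $\delta_{2s}\le1/\sqrt2$ with positive probability [1, Theorem 5.2].

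The vectors $({\bf 1}_s,{\bf 0},{\bf 0})$ and $({\bf 0},-a{\bf 1}_L,{\bf 0})$ have the same image under ${\bf A}$, and
$$La^{q'}\le s\qquad\text{for all }q'\ge q.\tag{2.26}$$
Thus the first vector is not recovered for any exponent $q'\ge q$. We have $\delta_{2s}({\bf A})\le\delta^*$, and part (i) forces equality. ∎

**Remark 2.6.** Let $s=1$, $n\ge4$, and let $q<1$ be close to $1$. Then $\lambda^*=\lambda_q(3)$ is close to $\sqrt2$. For $\lambda=1/\delta$ near $\lambda^*$, take ${\bf h}=(1,{\bf a})$, where ${\bf a}\in\mathbb R^3$ is positive and $\|{\bf a}\|_1=\sqrt{\lambda^2-1}$. Let ${\bf D}$ be the unique symmetric $3\times3$ matrix with zero diagonal and ${\bf Da}=\|{\bf a}\|_1{\bf 1}_3-\Lambda{\bf a}$. With ${\bf v}$ as above, ${\bf Q}={\bf vv}^T-\operatorname{diag}(0,{\bf D})$ satisfies ${\bf Qh}=\Lambda{\bf h}$. It satisfies (2.5) provided that $0<D_{ij}<2(1-\delta)$ for $i\ne j$.

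For constant ${\bf a}$, these entries equal $(2-\lambda)/2$, which lies in that range, and $\Lambda$ is the largest eigenvalue and is simple. Both properties survive small perturbations. Start at $\lambda=\lambda^*$, where the constant vector has $\|{\bf a}\|_q=1$. Make ${\bf a}$ slightly nonconstant with the same sum, so that $\|{\bf a}\|_q<1$. Then increase $\lambda$ slightly, rescaling ${\bf a}$ accordingly. This produces failure with $\delta_2<\delta^*$, so some restriction on $q$ is necessary when $s=1$.

### 2.4. Proof of Theorem 1.2

The function $q\mapsto\delta^*(q;n,s)$ is continuous and strictly decreasing. By (2.2), it tends to $1$ as $q\to0$. Part (i) now follows from Theorem 1.1 and (2.26).

For part (ii), note that
$$\lambda_q(1+1/s)-1=\frac{2/s}{1+(1+1/s)^p},$$
whereas (2.2) gives $\lambda_q(L/s)-1\le(1+2/s)^{2-p}$ for $L\ge s+2$. Hence there is $q_0(s)\in(0,2/3]$ such that $L=s+1$ attains the minimum in (1.4) whenever $q\le q_0(s)$. For these $q$, the equation $\delta=\delta^*(q;n,s)$ becomes
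$$(1+1/s)^{2/q}=\frac{2\delta}{s(1-\delta)}-1.$$
Theorem 1.1 and (2.26) give (ii), and with it the lower bound in (iii).

For the upper bound, take a $2s\times n$ Vandermonde matrix with distinct nodes. Rescale its columns ${\bf b}_i$ by nonzero factors so that ${\bf b}_1+\dots+{\bf b}_{2s+1}={\bf 0}$. For $0<a\le1$, replace the first column by
$$-\sum_{i=2}^s{\bf b}_i-a\sum_{i=s+1}^{2s+1}{\bf b}_i.$$
Every $2s\times2s$ minor is an affine function of $a$ that is nonzero at $a=1$. Its modulus is therefore at least a constant times $a$ when $a$ is small. The columns stay bounded, so the same holds for the least singular value of each such submatrix.

After rescaling and adding zero rows, we obtain, for all small $a$, an $m\times n$ matrix ${\bf A}_a$ with
$$\delta_{2s}({\bf A}_a)\le1-c_0a^2,\qquad{\bf A}_a({\bf 1}_s,a{\bf 1}_{s+1},{\bf 0})={\bf 0},$$
where $c_0>0$ does not depend on $a$. Recovery fails when $(s+1)a^q\le s$. Choosing $a=\sqrt{(1-\delta)/c_0}$ gives
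$$q_{\max}(\delta;m,n,s)\le\frac{2\ln(1+1/s)}{\ln\big(c_0/(1-\delta)\big)}$$
for $\delta$ close to $1$. This proves (iii). ∎
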